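\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\b{\mathfrak{b}}
\def\l{\mathfrak{l}}
\def\C{\mathbb{C}}
\def\R{\mathcal{R}}
\def\J{\mathcal{J}}
\def\RR{\mathbb{R}}
\def\JJ{\mathbb{J}}
\def\QQ{\mathbb{Q}}
\def\TT{\mathbb{T}}
\def\Tr{\mathrm{Tr}}
\def\ev{\mathrm{ev}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Rotation Identity for Twisted Traces\\ of Quantum Intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the main results of Etingof and Schiffmann \cite{ES}.

In \cite{EV2}, Etingof and Varchenko studied the normalized trace $F(\lambda,\mu)$ of a product of intertwiners between Verma modules over $U_q(\g)$. They found the Macdonald-Ruijsenaars (MR) and quantum Knizhnik-Zamolodchikov-Bernard (qKZB) equations in $\lambda$, and dual equations in $\mu$. In \cite{ES} the trace is twisted by a generalized Belavin-Drinfeld triple $(\Gamma_1,\Gamma_2,T)$. The equations in $\lambda$ persist, with the dynamical R-matrix of \cite{ESS}. The dual equations persist when $T$ is a diagram automorphism.

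The equations in $\lambda$ are the hard part. In \cite{EV2,ES}, the MR equations come from computing the radial parts of central elements. This requires a series of identities for the antipode, the Drinfeld element and the dynamical twist, and it leaves a correction factor $G(\lambda)$. A coproduct formula and an induction on powers of $\hbar$ then show that $G$ is a ratio of scalar functions. The qKZB equations are derived in \cite{ES} by a second computation, which uses this result. The affine versions \cite{ESV,S} also rest on radial parts. For $T=\mathrm{id}$, De Clercq, Reshetikhin and Stokman \cite{DRS} gave graphical proofs of the dual equations. They pass to the equations in $\lambda$ by the symmetry $\lambda\leftrightarrow\mu$, which \cite{EV2} deduces from the MR equations and which has no analogue for general $T$.

We derive both systems in $\lambda$ from one identity, Proposition~\ref{P:rot}: \emph{carrying the last tensor factor around the Verma module to the first place shifts $\lambda$ by the weight of that factor}. Up to an unknown operator on that factor, the identity follows from the cyclicity of the trace. The operator does not depend on the highest weight. When the highest weight tends to infinity the intertwiners become trivial, and one sees that the operator is $1$. The qKZB equations are this identity for the factor $V_j$. The MR equations are this identity for one half of an auxiliary pair $W\otimes W^*$. No radial parts, coproduct formula for $G$ or expansion in $\hbar$ are needed.

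Several ingredients are borrowed. Lemma~\ref{L:strand} uses the method of \cite[\S2.4]{EV2} and \cite[\S3]{ES}, in which an R-matrix is moved around the trace. The use of the ribbon element follows \cite{FR} and \cite[\S4]{ES}. Limits of large highest weight are standard, see \cite{EV1,EV3}. Rule (\ref{E:bar}) and the meaning of $\QQ$ in (\ref{E:pair}) are familiar from \cite{EV1,DRS}. The new steps are the determination of the unknown operator by a limit and the deduction of MR from the same identity as qKZB. Our proofs of the dual equations are streamlined forms of those in \cite{EV2,ES}. We do not discuss the extension to Kac-Moody algebras sketched in \cite[\S8]{ES}.

\subsection{Notations}

Let $\g$ be a simple complex Lie algebra with Cartan subalgebra $\h$, simple roots $\Gamma=\{\alpha_i\}$ and half-sum of positive roots $\rho$. We identify $\h$ with $\h^*$ by the invariant form, short roots having square length $2$. For a nondegenerate subspace $\mathfrak a\subset\h$, let $\Omega_{\mathfrak a}\in\mathfrak a\otimes\mathfrak a$ be the inverse of the form. The coproduct of $U_q(\g)$ is
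$$\Delta E_i=E_i\otimes q^{\alpha_i}+1\otimes E_i,\qquad
\Delta F_i=F_i\otimes 1+q^{-\alpha_i}\otimes F_i .$$
We include all functions of the weight in the Borel subalgebras $U_q(\b_\pm)$. The letters $U,V,W,V_j$ denote finite-dimensional weight modules. We write $\ev:W^*\otimes W\to\C$ for the evaluation and $c\in W\otimes W^*$ for the canonical invariant.

Such modules come in families over $q$, and our identities are, coefficient by coefficient, identities of meromorphic functions of $\hbar=2\log q$ and of a highest weight. So we may assume that $q>1$ is real and transcendental. The statements for formal $\hbar$ and for complex $q$ with $|q|\ne1$ follow.

Superscripts label tensor factors, the label $0$ is reserved for a Verma module, and permutations of factors are not written. Thus the universal R-matrix $\R\in U_q(\b_+)\hat\otimes U_q(\b_-)$ gives intertwiners $\R^{XY}:X\otimes Y\to Y\otimes X$. Its \emph{Cartan part}, the term of weight zero in both factors, is $q^{\Omega_\h}$. We have $(S\otimes S)\R=\R$ and
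\begin{equation}\label{E:R}
\R^{12,3}=\R^{13}\R^{23},\qquad \R^{1,23}=\R^{13}\R^{12},\qquad
\theta^{12}=\R^{21}\R^{12}\theta^1\theta^2 .
\end{equation}
Here $\theta$ is the ribbon element \cite{D}. It is central, and acts by $q^{(m,m+2\rho)}$ on the Verma module $M_m$ with highest vector $\mathbf 1_m$ of weight $m$.

\subsection{Generalized Belavin-Drinfeld triples}

Fix subsets $\Gamma_1,\Gamma_2\subset\Gamma$ and a bijection $T:\Gamma_1\to\Gamma_2$ preserving the form. Let $\h_0$ be the span of the $\alpha-T\alpha$, let $\l=\h_0^\perp$, and write $\xi=\xi_\l+\xi_0$ accordingly. Note that $\rho\in\l$, so no nonempty sum of positive roots vanishes on $\l$.

We recall the setting of \cite[\S\S3--4]{ESS}. The map $T$ extends uniquely to an orthogonal operator $B$ on $\h$ with fixed space $\l$. Extend $B$ to a Hopf endomorphism of $U_q(\b_-)$ by $F_\alpha\mapsto F_{T\alpha}$. Extend $B^{-1}$ to a Hopf endomorphism $B'$ of $U_q(\b_+)$ by $E_\alpha\mapsto E_{T^{-1}\alpha}$. Generators for which these rules make no sense are sent to $0$. Then $(B'\otimes1)\R=(1\otimes B)\R$. For $\lambda\in\l$ we put
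\begin{equation}\label{E:tau}
\tau=B\circ\mathrm{Ad}\,q^{2\lambda},\quad \tau'=B'\circ\mathrm{Ad}\,q^{-2\lambda},
\quad\text{so that}\quad (\tau'\otimes1)\R=(1\otimes\tau)\R .
\end{equation}
Functions of $\lambda$ are treated as power series in the $q^{-2(\lambda,\alpha_i)}$, possibly multiplied by an exponential. On elements of nonzero weight, $\tau$ and $\tau'$ strictly raise the order of a series.

Let $Z\in\h\otimes\h$ be the bilinear form $Z(\xi,\eta)=(\xi,(1-B)^{-1}\eta_0)$. Then
\begin{equation}\label{E:Z}
Z(B\xi-\xi,\nu)=(B\xi-\xi_\l,\nu),\qquad Z(\nu,B\xi-\xi)=(\xi_\l-\xi,\nu).
\end{equation}

\subsection{Quantum dynamical R-matrices}

We write $h^X$ for the weight in the factor $X$. Weights are projected to $\l$ whenever they are added to $\lambda$. The following theorem defines the twist, in the normalization of \cite{ES}.

\begin{theo}[\cite{ESS}]
There is a unique $\l$-invariant $\J(\lambda)\in U_q(\b_-)\hat\otimes U_q(\b_+)$ with Cartan part $q^Z$ such that
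\begin{equation}\label{E:ABRR}
\J=\R^{21}\,\tau_1(\J)\,q^{-\Omega_\l}.
\end{equation}
It satisfies
\begin{equation}\label{E:coc}
\J^{12,3}(\lambda)\,\J^{12}(\lambda+\tfrac12h^3)=\J^{1,23}(\lambda)\,\J^{23}(\lambda-\tfrac12h^1).
\end{equation}
\end{theo}

As a series, $\J$ is obtained by iterating the right side of (\ref{E:ABRR}), starting from $q^Z$. Its constant term is therefore $\R^{21}q^{Z-\Omega_\h}$. By (\ref{E:tau}), $\tau_1$ and $\tau'_2$ agree on every iterate, so $\tau_1$ may be replaced by $\tau'_2$ in (\ref{E:ABRR}). Also $\J$ acts as $1$ if either module is trivial. Set
$$\JJ_T(\lambda)=\J(\lambda+\tfrac12h^{12}),\qquad \RR_T=\JJ_T^{-1}\R^{21}\JJ_T^{21}.$$
For the identity triple $(\Gamma,\Gamma,\mathrm{id})$ we write $\JJ$ and $\RR$.

A \emph{word} $I=a_1\cdots a_n$ is a sequence of finite-dimensional modules. It also stands for their tensor product, and the letter $j$ stands for $V_j$. Put $\JJ_T^{[I]}=\JJ_T^{a_1,a_2\cdots a_n}\cdots\JJ_T^{a_{n-1},a_n}$. For an intertwiner $g:X\to Y$ between words, put $\overline g=(\JJ_T^{[Y]})^{-1}g\,\JJ_T^{[X]}$. By (\ref{E:coc}) and induction on the length of $X$,
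\begin{equation}\label{E:bracket}
\JJ_T^{[IXI']}(\lambda)=\JJ_T^{[I(X)I']}(\lambda)\;\JJ_T^{[X]}(\lambda+h^{I'}),
\end{equation}
where $(X)$ is $X$ regarded as one letter. The first factor on the right commutes with $g$. Hence
\begin{equation}\label{E:bar}
\overline{1_I\otimes g\otimes1_{I'}}\,(\lambda)=\overline g(\lambda+h^{I'}),\qquad
\overline{gg'}=\overline g\,\overline{g'},\qquad \overline{\R^{VW}}=\RR_T^{WV}.
\end{equation}

\section{Twisted traces of quantum intertwiners}

\subsection{Definition}

Define $B:M_m\to M_{Bm}$ by $x\mathbf 1_m\mapsto B(x)\mathbf 1_{Bm}$ for $x\in U_q(\n_-)$, and let $\beta=Bq^{2\lambda}$. Then
\begin{equation}\label{E:beta}
\beta x=\tau(x)\beta\quad(x\in U_q(\b_-)),\qquad y\beta=\beta\tau'(y)\quad(y\in U_q(\b_+)).
\end{equation}
The first relation is clear. The second follows by induction on monomials in the $F_i$ from $[E_j,B(F_i)]=B([B'(E_j),F_i])$, where both sides vanish unless $T\alpha_i=\alpha_j$.

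For a map $\Theta:U\otimes M_{Bm}\to M_m\otimes V$ we write
$$[\Theta](\lambda)=\Tr_{M_m}(\Theta\beta),$$
a series with values in $\mathrm{Hom}(U,V)$. It is $\l$-invariant if $\Theta$ is an intertwiner. The twisted Weyl denominator is $\delta(\lambda)=(\Tr_{M_{-\rho}}\beta)^{-1}$. For a word $I$ and an intertwiner $\Phi:M_{Bm}\to M_m\otimes I$, set
$$\varphi_I(\Phi)=\delta\cdot(\JJ_T^{[I]})^{-1}[\Phi].$$
For every intertwiner $g:X\to Y$ we then have
\begin{equation}\label{E:nat}
\varphi_Y(g\Phi)=\overline g\;\varphi_X(\Phi).
\end{equation}

Call $m$ \emph{generic} if $M_{m+\nu}$ is irreducible for all integral $\nu$. Then $M_m\otimes V$ is a direct sum of Verma modules. Each $v\in V[\nu]$ determines a unique intertwiner $\Phi^v_m:M_m\to M_{m-\nu}\otimes V$ such that $\Phi^v_m\mathbf 1_m$ has leading term $\mathbf 1_{m-\nu}\otimes v$, and all intertwiners arise in this way \cite{EV1}.

Let $\QQ=m_{21}(1\otimes S^{-1})\JJ$, where $m_{21}(x\otimes y)=yx$. Equivalently, $\QQ(\mu)$ is the weight-preserving operator on $V^*$ given by
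$$\langle\QQ(\mu)f,v\rangle=\ev\,\JJ(\mu)(f\otimes v).$$
Choose weight bases of $V_1,\dots,V_N$, and let $m=-\mu-\rho$ be generic. For basis vectors $v_k\in V_k[\nu_k]$ put $m_k=m+\nu_1+\dots+\nu_k$. The trace function of \cite{ES} is
\begin{equation}\label{E:F}
\begin{split}
F_{V_1,\dots,V_N}(\lambda,\mu)=\sum\ &\varphi_{1\cdots N}(\Phi^{v_1}_{m_1}\cdots\Phi^{v_N}_{m_N})\\
&\otimes\QQ(-m_N-\rho)^{-1}v_N^*\otimes\dots\otimes\QQ(-m_1-\rho)^{-1}v_1^*,
\end{split}
\end{equation}
summed over the basis vectors with $m_N=Bm$. The factor $V_k^*$ has the label $*k$, so $-m_k-\rho=\mu+h^{*1\cdots*k}$.

\subsection{The main results}

Let $\TT_\nu$ be the shift of $\lambda$ by $\nu$. For a tensor factor $a$, let $\TT_a$ be the shift of $\lambda$ by $h^a$. The corresponding shifts of $\mu$ are written $\TT^\vee$. Put
$$L=\RR_T^{W1}(\lambda+h^{2\cdots N})\cdots\RR_T^{WN}(\lambda),\qquad
\mathcal D_W=\sum_\nu\Tr_{W[\nu]}(L)\,\TT_\nu ,$$
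where $\Tr_{W[\nu]}$ is the trace of the diagonal block. Let $\chi_W(q^\xi)=\Tr_W\,q^\xi$.

\begin{theo}[Twisted MR equations]\label{T:MR}
For every $W$,
$$\mathcal D_W\,F_{V_1,\dots,V_N}(\lambda,\mu)=\chi_W(q^{-2B\mu})\,F_{V_1,\dots,V_N}(\lambda,\mu).$$
\end{theo}

For $1\le j\le N$ put $D_j=q^{-(h^{*j},\,2\mu+h^{*j}+2h^{*1\cdots*j-1})}$ and
\begin{align*}
K_j={}&\RR_T^{j+1,j}(\lambda+h^{j+2\cdots N})^{-1}\cdots\RR_T^{Nj}(\lambda)^{-1}\;\TT_j\\
&\times\RR_T^{j1}(\lambda+h^{2\cdots j-1}+h^{j+1\cdots N})\cdots\RR_T^{j,j-1}(\lambda+h^{j+1\cdots N}).
\end{align*}

\begin{theo}[Twisted qKZB equations]\label{T:KZB}
For every $j$,
$$F_{V_1,\dots,V_N}=(K_j\otimes D_j)\,F_{V_1,\dots,V_N}.$$
\end{theo}

\noindent Sections 4 and 5 deduce these two theorems from the identity of Section 3.

\medskip
Suppose now that $\Gamma_1=\Gamma_2=\Gamma$, so that $B$ is a Hopf automorphism of $U_q(\g)$. Let $V^B$ be the space $V$ with $x$ acting as $B^{-1}(x)$. Given an isomorphism $B_W:W\to W^B$, put
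$$L^\vee=\RR^{W,*N}(\mu+h^{*1\cdots*N-1})\cdots\RR^{W,*1}(\mu),\qquad
\mathcal D^\vee_W=\sum_\nu\Tr_{W[\nu]}(B_WL^\vee)\,\TT^\vee_\nu .$$

\begin{theo}[Dual twisted MR equations]\label{T:dMR}
$$\mathcal D^\vee_W\,F_{V_1,\dots,V_N}=\Tr_W(q^{-2\lambda}B_W)\,F_{V_1,\dots,V_N}.$$
\end{theo}

Finally, put $D^\vee_j=q^{-(h^j_\l,\,2\lambda+h^j+2h^{j+1\cdots N})}$ and
\begin{align*}
K^\vee_j={}&\RR^{*j-1,*j}(\mu+h^{*1\cdots*j-2})^{-1}\cdots\RR^{*1,*j}(\mu)^{-1}\;\TT^\vee_{*j}\\
&\times\RR^{*j,*N}(\mu+h^{*1\cdots*j-1}+h^{*j+1\cdots*N-1})\cdots\RR^{*j,*j+1}(\mu+h^{*1\cdots*j-1}).
\end{align*}
The label $*j$ means $V_j^*$ in the first line and $(V_j^B)^*$ in the second.

\begin{theo}[Dual twisted qKZB equations]\label{T:dKZB}
With $V_j^B$ and $V_j$ identified as vector spaces,
$$F_{V_1,\dots,V_N}=(D^\vee_j\otimes K^\vee_j)\,F_{V_1,\dots,V_j^B,\dots,V_N}.$$
\end{theo}

\noindent The proofs are in Sections 6 and 7.

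\paragraph{Remark.} These are Theorems 2.1--2.4 of \cite{ES}, with no added hypotheses and with three slips in the arXiv text corrected.
\begin{enumerate}
\item The eigenvalue in Theorem~\ref{T:MR} is printed there as $\chi_W(q^{-2\mu})$. The central element used in \cite{ES} acts on the source $M_{Bm}$ of the intertwiner, so that argument also gives $B\mu$. The two values agree for $\mu\in\l$. They differ, for example, when $\g=\mathfrak{sl}_3$, $T$ is the flip, $N=1$ and $V_1=W=\C^3$.
\item In $\mathcal D_W^\vee$, the operator $B_W$ is printed to the right of $L^\vee$. The terms with $B\nu\neq\nu$ would then not have the starred weight $B\mu-\mu$ of $F$.
\item The coefficient $2$ of $h^{j+1\cdots N}$ in $D_j^\vee$ is missing there. For $T=\mathrm{id}$ it appears in \cite[(1.16)]{EV2}.
\end{enumerate}

\section{The rotation identity}

The \emph{rotation} of an intertwiner $\Phi:M_{Bm}\to M_m\otimes V\otimes W$ is the intertwiner
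$$\Phi^\circ=(\theta^W)^{-1}(\R^{0W})^{-1}(\R^{W,0V})^{-1}\Phi:\ M_{Bm}\to M_m\otimes W\otimes V .$$
By (\ref{E:R}), the operator applied here can also be written as
\begin{equation}\label{E:theta}
(\theta^W)^{-1}(\R^{0W})^{-1}(\R^{W,0V})^{-1}=\R^{VW}\,\theta^{0V}(\theta^{0VW})^{-1}.
\end{equation}

\begin{prop}\label{P:rot}
For every word $I$ and every intertwiner $\Phi:M_{Bm}\to M_m\otimes I\otimes W$,
$$\varphi_{IW}(\Phi)=\TT_W\,\varphi_{WI}(\Phi^\circ).$$
\end{prop}

The proof uses two lemmas.

\begin{lem}\label{L:strand}
For every intertwiner $\Theta:U\otimes M_{Bm}\to M_m\otimes V$,
\begin{align}
[\Theta\,\R^{W0}]&=\J^{VW}\cdot[\Theta](\lambda+\tfrac12h^W)\cdot(\J^{UW})^{-1},\label{E:a}\\
[(\R^{0W})^{-1}\Theta]&=\J^{WV}\cdot[\Theta](\lambda-\tfrac12h^W)\cdot(\J^{WU})^{-1}.\label{E:b}
\end{align}
\end{lem}

\begin{proof}
Let $X$ be the left side of (\ref{E:a}), with the component $W$ left unevaluated in $U_q(\b_+)$. The intertwining property gives $\Theta\R^{W0}\R^{WU}=\R^{WV}\R^{W0}\Theta$. Take the trace, and carry $\R^{W0}$ around it on the right side. By (\ref{E:beta}) and (\ref{E:tau}),
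$$X\,\R^{WU}=\R^{WV}\,\tau'_W(X).$$
By (\ref{E:ABRR}), the element $Y=(\J^{VW})^{-1}X\J^{UW}$ therefore satisfies
$$Y=q^{\Omega_\l}\,\tau'_W(Y)\,q^{-\Omega_\l}.$$
On the terms of nonzero weight in the component $W$, the right side raises the order of the series. So these terms vanish, and $\R$ and $\J$ may be replaced in $Y$ by their Cartan parts.

The weight space $M_m[\xi]$ contributes to $[\Theta]$ a map $U\to V$ of weight $B\xi-\xi$, times $q^{2(\lambda,\xi)}$. In $Y$, on $W[\nu]$, this contribution is multiplied by
$$q^{(B\xi,\nu)-Z(B\xi-\xi,\nu)}=q^{(\xi_\l,\nu)},$$
by (\ref{E:Z}). This is the effect of shifting $\lambda$ by $\nu/2$, which proves (\ref{E:a}).

For the left side $X$ of (\ref{E:b}), the relation $(\R^{0W})^{-1}\Theta\R^{UW}=\R^{VW}\Theta(\R^{0W})^{-1}$ gives $X\R^{UW}=\R^{VW}\tau_W(X)$. The same argument applies to $Y=(\J^{WV})^{-1}X\J^{WU}$, with $\tau$ in place of $\tau'$. The multiplier is now $q^{-(\xi,\nu)-Z(\nu,B\xi-\xi)}=q^{-(\xi_\l,\nu)}$.
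\end{proof}

\begin{lem}\label{L:limit}
Identify all Verma modules with $U_q(\n_-)$. Let $m=\eta+t\rho$, where $\eta$ is integral and $t\to+\infty$ through irrational values. Then $\Phi^w_m\,x\to x\otimes w$ for all $x\in U_q(\n_-)$ and all weight vectors $w\in W$.
\end{lem}

\begin{proof}
Put $\varepsilon_i=q^{-t(\rho,\alpha_i)}$, so $\varepsilon_i\to0$. On each weight space of the target Verma module, $\varepsilon_iE_i$ tends to a nonzero multiple of Lusztig's skew derivation ${}_ir$ \cite[3.1.6]{L}. These derivations have no common kernel in nonzero weights \cite[1.2.15, 33.1.3]{L}. Write $\Phi_m^w\mathbf 1_m=\sum_\gamma s_\gamma$ with $s_\gamma\in U_q(\n_-)[-\gamma]\otimes W$ and $s_0=1\otimes w$. This vector is singular, so
$$(\varepsilon_iE_i\otimes q^{\alpha_i})\,s_\gamma=-\varepsilon_i\,(1\otimes E_i)\,s_{\gamma-\alpha_i}\quad\text{for all }i.$$
By induction on $\gamma$, we get $s_\gamma\to0$ for $\gamma\ne0$. It remains to note that $\Delta F_i=F_i\otimes1+q^{-\alpha_i}\otimes F_i$ tends to $F_i\otimes1$.
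\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rot}]
By (\ref{E:bracket}) we may assume that $I$ is one letter $V$. On $\l$-invariant vectors, $\JJ_T=\J$.

\emph{Step 1: the identity holds up to an operator on $W$.}
Put $\Xi=(\R^{W,0V})^{-1}\Phi:M_{Bm}\to W\otimes M_m\otimes V$ and $U=W^*$. Let $\Theta:U\otimes M_{Bm}\to M_m\otimes V$ be the intertwiner adjoint to $\Xi$, so that $\Xi=\Theta c$. Then
$$\Phi=\Theta\,\R^{W0}\,\R^{WU}c,\qquad \Phi^\circ=(\theta^W)^{-1}(\R^{0W})^{-1}\Theta\,c .$$
Every element of $W\otimes W^*$ is $Ac$ for a unique operator $A$ on $W$. So we can define $A_\pm(\lambda)$ by
$$A_+c=(\J^{UW})^{-1}\R^{WU}c,\qquad A_-c=(\theta^W)^{-1}(\J^{WU})^{-1}c .$$
These operators commute with $\l$. The series $A_+$ is invertible, because $(\J^{UW})^{-1}\R^{WU}$ has constant term $q^{\Omega_\h-Z}$. Lemma~\ref{L:strand} gives
$$\varphi_{VW}(\Phi)=\delta A_+\cdot[\Xi](\lambda+\tfrac12h^W),\qquad
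\varphi_{WV}(\Phi^\circ)=\delta A_-\cdot[\Xi](\lambda-\tfrac12h^W).$$
Eliminating $[\Xi]$, we obtain
\begin{equation}\label{E:G}
\varphi_{WV}(\Phi^\circ)=G(\lambda)\,\TT_W^{-1}\varphi_{VW}(\Phi).
\end{equation}
Here $G(\lambda)$ is a power series of operators on $W$. It commutes with $\l$ and does not depend on $V$, $m$ or $\Phi$.

\emph{Step 2: $G=1$.}
Let $w\in W[\nu]$. Take $V=W^*$, a nonzero $v\in V[-\nu]$, $m=t\rho$ and $\Phi=\Phi^v_{m-\nu}\Phi^w_m$. Note that $Bm=m$. By (\ref{E:theta}),
$$\Phi^\circ=q^{(\nu,\nu)-2(\nu,m+\rho)}\,\R^{VW}\Phi .$$
By Lemma~\ref{L:limit} and the definition of $\delta$,
$$\delta\cdot[\Phi]=q^{2(\lambda,m+\rho)}\,(v\otimes w+o(1))$$
coefficientwise as $t\to+\infty$.

Take the component of (\ref{E:G}) in which $W$ has the same $\l$-weight as $w$. Divide by $q^{2(\lambda-\nu,m+\rho)}$ and let $t\to+\infty$. We find that the vectors
$$q^{(\nu,\nu)}(\J^{WV})^{-1}\R^{VW}(v\otimes w)\qquad\text{and}\qquad G(\lambda)\,\J^{VW}(\lambda-\nu)^{-1}(v\otimes w)$$
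agree in this component. Both $\J^{WV}$ and $\R^{VW}$ act on $W$ through $U_q(\b_-)$, while $\J^{VW}$ acts on $W$ through $U_q(\b_+)$. So only the Cartan parts contribute, and the equality reads
$$q^{Z(\nu,\nu)}\,v\otimes w=q^{Z(\nu,\nu)}\,v\otimes G(\lambda)w .$$
Hence $G=1$.
\end{proof}

\paragraph{Remark.} The proof of Lemma~\ref{L:strand} does not use the cocycle identity (\ref{E:coc}), and the lemma in fact implies it. Let $m\in\l$, and let $\Theta$ be $\R^{20}$ or $(\R^{02})^{-1}$. Compute $[(\R^{01})^{-1}\Theta\R^{30}]$ by applying (\ref{E:a}) and (\ref{E:b}) in both orders. The results are the conjugates of $[\mathrm{id}](\lambda+\frac12(h^3-h^1\pm h^2))$ by the two sides of (\ref{E:coc}). Now $[\mathrm{id}]=q^{2(\lambda,m+\rho)}/\delta$ and $m\in\l$ is arbitrary. So the quotient of the two sides, which is $\l$-invariant, preserves the $\l$-weight of each factor. By triangularity in the factors $1$ and $3$, it equals the quotient of the Cartan parts, which is $1$.

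\section{The twisted Macdonald-Ruijsenaars equations}

Let $I=1\cdots N$, and let $\Phi:M_{Bm}\to M_m\otimes I$ be an intertwiner. Adjoin the pair $c\in W\otimes W^*$, rotate $W^*$ to the front, move $W$ next to it and contract. The result is the intertwiner
$$\Phi'=\ev\;\R^{IW}\,(\Phi\otimes c)^\circ:\ M_{Bm}\to M_m\otimes I .$$

\begin{lem}\label{L:D}
We have $\varphi_I(\Phi')=\mathcal D_W\,\varphi_I(\Phi)$.
\end{lem}

\begin{proof}
By (\ref{E:nat}), (\ref{E:bar}) and Proposition~\ref{P:rot},
$$\varphi_I(\Phi')=\overline{\ev}(\lambda)\;L\;\TT_{W^*}^{-1}\big(\varphi_I(\Phi)\otimes\overline c(\lambda)\big).$$
The shift of $\overline{\ev}$ by $h^I$ is absent because the result is $\l$-invariant. Let $w_i\in W[\nu_i]$ be a basis, and write $\overline c(\lambda)=\sum_iw_i\otimes f_i(\lambda)$. The $\l$-weights of $f_i$ and $w_i$ are opposite, so
$$\TT_{W^*}^{-1}\big(\varphi_I(\Phi)\otimes\overline c(\lambda)\big)=\sum_i\TT_{\nu_i}\varphi_I(\Phi)\otimes w_i\otimes f_i(\lambda+\nu_i).$$
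Apply (\ref{E:bar}) to the identity $(1\otimes\ev)(c\otimes1)=1_W$. This gives
$$\overline{\ev}(\lambda)\big(f_i(\lambda+\nu_k)\otimes w_k\big)=\delta_{ik}.$$
We may replace $\nu_k$ by $\nu_i$ here, since the pairing vanishes unless they agree on $\l$. Thus $\overline{\ev}$ picks out the diagonal entries of $L$ in the basis $w_i$, and $\varphi_I(\Phi')=\sum_iL_{ii}\TT_{\nu_i}\varphi_I(\Phi)$.
\end{proof}

\begin{lem}\label{L:C}
We have $\Phi'=\chi_W(q^{2(Bm+\rho)})\,\Phi$.
\end{lem}

\begin{proof}
The vector $c'=(\theta^{W^*})^{-1}(\R^{W^*W})^{-1}c\in W^*\otimes W$ and the map $\ev$ are invariant. So (\ref{E:R}) gives $(\R^{W^*0})^{-1}c'=\R^{W0}c'$ and $\ev\,(\R^{0W^*})^{-1}=\ev\,\R^{0W}$. Using the intertwining property of $\Phi$ twice, we get
$$(\Phi\otimes c)^\circ=(\R^{0W^*})^{-1}\,\Phi\,\R^{W0}c',\qquad
\Phi'=\Phi\circ\big(\ev\,\R^{0W}\R^{W0}c'\big).$$
The last bracket is an endomorphism of the module $M_{Bm}$. It is therefore a scalar $C(Bm)$, and the function $C$ does not involve the triple or $I$. To find $C(n)$, apply Lemma~\ref{L:D} to the identity triple, with $I=\C$ and $\Phi=\mathrm{id}_{M_n}$. There $\varphi(\Phi)=q^{2(\lambda,n+\rho)}$ and $\mathcal D_W=\sum_\nu\dim W[\nu]\,\TT_\nu$. Hence $C(n)=\chi_W(q^{2(n+\rho)})$.
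\end{proof}

Since $Bm+\rho=-B\mu$, the two lemmas prove Theorem~\ref{T:MR} for each term of (\ref{E:F}).

\section{The twisted qKZB equations}

Let $\Phi=\Phi^{v_1}_{m_1}\cdots\Phi^{v_N}_{m_N}$ be as in (\ref{E:F}), with $m_0=m$. Put $I=1\cdots j-1$ and $I'=j+1\cdots N$. Move $V_j$ to the last place and rotate it. Since $\R^{j,0II'}=\R^{jI'}\R^{j,0I}$, formula (\ref{E:theta}) gives
$$(\R^{jI'}\Phi)^\circ=\R^{Ij}\,\theta^{0I}(\theta^{0Ij})^{-1}\Phi=d\;\R^{Ij}\Phi,\qquad
d=q^{-(\nu_j,\,2m_{j-1}+2\rho+\nu_j)}.$$
Indeed, $\theta^{0I}$ and $\theta^{0Ij}$ act on $\Phi$ as $\theta$ acts on $M_{m_{j-1}}$ and $M_{m_j}$. Proposition~\ref{P:rot} and (\ref{E:nat}) now say that
$$\overline{1_I\otimes\R^{jI'}}\ \varphi_{IjI'}(\Phi)=d\;\TT_j\ \overline{\R^{Ij}\otimes1_{I'}}\ \varphi_{IjI'}(\Phi).$$
Expand $\R^{jI'}=\R^{jN}\cdots\R^{j,j+1}$ and $\R^{Ij}=\R^{1j}\cdots\R^{j-1,j}$, and apply (\ref{E:bar}). The equation becomes $\varphi_{IjI'}(\Phi)=d\,K_j\,\varphi_{IjI'}(\Phi)$. Finally, $h^{*k}=-\nu_k$ and $m+\rho=-\mu$, so $d$ is the eigenvalue of $D_j$ on the corresponding term of (\ref{E:F}). This proves Theorem~\ref{T:KZB}.

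\section{The dual Macdonald-Ruijsenaars equations}

From now on $T$ is an automorphism of $\Gamma$. We use the fact that $\JJ$ is the fusion matrix (\cite{ABRR}, \cite[Lemma 2.4]{EV2}):
\begin{equation}\label{E:fus}
\Phi^v\,\Phi^w_n=\Phi_n^{\JJ(-n-\rho)(v\otimes w)} .
\end{equation}
We first describe $F$ without reference to $\QQ$.

For $f\in V^*[\nu]$ put $p^f=\ev\,\Phi^f_n:M_n\otimes V\to M_{n-\nu}$. By adjunction, every intertwiner between these modules has this form. One recovers $f$ from $p^f(\mathbf 1_n\otimes v)=f(v)\mathbf 1_{n-\nu}$ for $v\in V[-\nu]$. By (\ref{E:fus}),
\begin{equation}\label{E:pair}
p^f\,\Phi^v_n=\langle\QQ(-n-\rho)f,v\rangle .
\end{equation}
For $f=f_N\otimes\dots\otimes f_1$, let $P^f=p^{f_N}\cdots p^{f_1}$, defined on $M_m\otimes V_1\otimes\dots\otimes V_N$. We use the same notation for other orders of the factors. The transpose of $\R^{ab}$ is $\R^{*a,*b}$, because $(S\otimes S)\R=\R$. So for $\R^{ab}:IabI'\to IbaI'$, formula (\ref{E:fus}) gives
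\begin{equation}\label{E:PR}
P^f\,\R^{ab}=P^{f'},\qquad f'=\RR^{*b,*a}(\mu+h^{*I})\,f .
\end{equation}

Let $V=V_1\otimes\dots\otimes V_N$. For an intertwiner $\Phi:M_{Bm}\to M_m\otimes V$, let $(f,\Phi)$ be the scalar $P^f\Phi$. It is zero unless $f$ has weight $m-Bm$. Put $\widetilde F=\JJ_T^{[1\cdots N]}(\lambda)F$.

\begin{lem}\label{L:char}
$\widetilde F(\lambda,\mu)$ is the only tensor of starred weight $m-Bm$ such that $(\widetilde F,\Phi)=\delta\cdot[\Phi]$ for all $\Phi$.
\end{lem}

\begin{proof}
The products $\Phi^{v_1}_{m_1}\cdots\Phi^{v_N}_{m_N}$ in (\ref{E:F}) form a basis of the space of intertwiners. By (\ref{E:pair}), the starred tensors in (\ref{E:F}) form the dual basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dMR}]
Write $W=U^*$, and let $b:U\to U$ be the transpose of $B_W$. Then $bx=B(x)b$ for $x\in U_q(\g)$. We compute
$$\Sigma=\delta\cdot\Tr_{M_m\otimes U}\big(\R^{VU}\,\Phi\,(B\otimes b)\,q^{2\lambda}\big)$$
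in two ways.

First, $\Sigma=\Tr_U(\R^{VU}bq^{2\lambda})\,\delta\,[\Phi]$. Since $b$ preserves $\l$-weights, only the Cartan part of $\R$ contributes. Then only the weights of $U$ fixed by $B$ contribute, and these are orthogonal to the weight of $[\Phi]$. Hence
$$\Sigma=\Tr_W(q^{-2\lambda}B_W)\,(\widetilde F,\Phi).$$

Second, let $w_i\in W[\nu_i]$ be a basis. The maps $p^{w_i}$ identify $M_m\otimes U$ with $\bigoplus_iM_{m-\nu_i}$. Let $\iota_i$ be the corresponding inclusions. The maps $\iota_i'=(B\otimes b)\iota_iB^{-1}$ are intertwiners. Evaluation on highest vectors shows that $p^w(B\otimes b)=B\,p^{B_Ww}$, so $p^w\iota_i'=w_i^*(B_Ww)$. Taking the trace on each summand, and using Lemma~\ref{L:char},
$$\Sigma=\sum_i\delta\cdot[\,p^{w_i}\R^{VU}\Phi\,\iota'_i\,]
=\sum_i\big(\widetilde F(\lambda,\mu+\nu_i),\ p^{w_i}\R^{VU}\Phi\,\iota_i'\big).$$
By (\ref{E:PR}), $P^fp^{w_i}\R^{VU}=\sum p^{w'}P^{f'}$, where $\sum w'\otimes f'=L^\vee(w_i\otimes f)$. Therefore
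$$(f,\ p^{w_i}\R^{VU}\Phi\,\iota'_i)=\sum w_i^*(B_Ww')\,(f',\Phi),$$
and $\Sigma=(\mathcal D_W^\vee\widetilde F,\Phi)$. Since $B_W$ maps $W[B\nu]$ to $W[\nu]$, the tensor $\mathcal D^\vee_W\widetilde F$ has starred weight $m-Bm$. The pairing is nondegenerate on that weight space, so the theorem follows.
\end{proof}

\section{The dual qKZB equations}

We index $\widetilde F$ by words. Lemma~\ref{L:char} and (\ref{E:PR}) give, for any words $X,X'$,
\begin{equation}\label{E:exch}
\R^{ab}\,\widetilde F_{XabX'}=\RR^{*b,*a}(\mu+h^{*X})\,\widetilde F_{XbaX'} .
\end{equation}
Let $\beta_j$ be $q^{2\lambda}$, regarded as a map $V_j\to V_j^B$. By transport of structure, $\beta\beta_j\Phi^v_n=\Phi^v_{Bn}\beta$, where on the right $v\in V_j^B$. Likewise $\QQ(\mu)$ on $V_j^*$ equals $\QQ(B\mu)$ on $(V_j^B)^*$. For $v\in V_j[n-m]$ and $\Psi:M_{Bm}\to M_n\otimes X$, cyclicity gives
$$\Tr_{M_m}(\Phi^v_n\,\Psi\,\beta)=\beta_j^{-1}\,\Tr_{M_n}(\Psi\,\Phi^v_{Bn}\,\beta).$$
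Applying this to each term of (\ref{E:F}), we get
\begin{equation}\label{E:cyc}
\widetilde F_{jX}=\beta_j^{-1}\,\TT^\vee_{*j}\,\widetilde F_{Xj^B}.
\end{equation}

Let $I=1\cdots j-1$ and $I'=j+1\cdots N$. Move $j$ to the front by (\ref{E:exch}), then to the end by (\ref{E:cyc}), then back to its place by (\ref{E:exch}). This gives
\begin{equation}\label{E:last}
\widetilde F_{IjI'}=\big(\R^{jI}\beta_j^{-1}(\R^{I'j})^{-1}\otimes K_j^\vee\big)\,\widetilde F_{Ij^BI'} .
\end{equation}
By (\ref{E:R}), the first tensor factor equals $Y_{j-1}Y_j^{-1}$, where $Y_k=\R^{k+1\cdots N,\,1\cdots k}\beta_1\cdots\beta_k$ is defined on any $N$-tuple of modules.

Equation (\ref{E:ABRR}) reads $\R^{21}\beta_1\J=\J q^{\Omega_\l}\beta_1$. Also $\beta_1\beta_2$ commutes with $\J$, because $\tau_1\J=\tau_2'\J$ and now $\tau'=\tau^{-1}$. With (\ref{E:bracket}), these two facts show that on $\l$-invariant vectors
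$$Y_k\,\JJ_T^{[1\cdots N]}=\JJ_T^{[1\cdots N]}\,q^{-(\eta_k,\eta_k)}\beta_1\cdots\beta_k,\qquad \eta_k=h_\l^{k+1\cdots N}.$$
Hence $Y_{j-1}Y_j^{-1}\JJ_T^{[1\cdots N]}=\JJ_T^{[1\cdots N]}D_j^\vee$, and (\ref{E:last}) becomes Theorem~\ref{T:dKZB}.

\begin{thebibliography}{ABRR}
\small
\bibitem[ABRR]{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy, Ph. Roche, \emph{Universal solutions of quantum dynamical Yang-Baxter equations}, Lett. Math. Phys. \textbf{44} (1998), 201--214.
\bibitem[DRS]{DRS} H. De Clercq, N. Reshetikhin, J. Stokman, \emph{Graphical calculus for quantum vertex operators, II: $q$-KZB and coordinate Macdonald-Ruijsenaars equations}, arXiv:2411.17306.
\bibitem[D]{D} V. Drinfeld, \emph{On almost cocommutative Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 321--342.
\bibitem[ES]{ES} P. Etingof, O. Schiffmann, \emph{Twisted traces of quantum intertwiners and quantum dynamical R-matrices corresponding to generalized Belavin-Drinfeld triples}, arXiv:math/0003109.
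\bibitem[ESS]{ESS} P. Etingof, T. Schedler, O. Schiffmann, \emph{Explicit quantization of dynamical r-matrices for finite dimensional semisimple Lie algebras}, J. Amer. Math. Soc. \textbf{13} (2000), 595--609; arXiv:math/9912009.
\bibitem[ESV]{ESV} P. Etingof, O. Schiffmann, A. Varchenko, \emph{Traces of intertwiners for quantum groups and difference equations, II}, arXiv:math/0207157.
\bibitem[EV1]{EV1} P. Etingof, A. Varchenko, \emph{Exchange dynamical quantum groups}, Comm. Math. Phys. \textbf{205} (1999), 19--52.
\bibitem[EV2]{EV2} P. Etingof, A. Varchenko, \emph{Traces of intertwiners for quantum groups and difference equations, I}, Duke Math. J. \textbf{104} (2000), 391--432; arXiv:math/9907181.
\bibitem[EV3]{EV3} P. Etingof, A. Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. \textbf{167} (2002), 74--127.
\bibitem[FR]{FR} I. Frenkel, N. Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.
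\bibitem[L]{L} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[S]{S} Y. Sun, \emph{Traces of intertwiners for quantum affine algebras and difference equations (after Etingof-Schiffmann-Varchenko)}, arXiv:1609.09038.
\end{thebibliography}
\end{document}
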